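\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ress}{r_{\mathrm{ess}}}
\DeclareMathOperator{\re}{Re}

\title[Smooth densities for random continued fractions]
{Smooth invariant densities for random continued fractions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kalle, Matache, Tsujii and Verbitskiy bounded the essential spectral radius of the random Gauss--R\'enyi transfer operator on $C^k([0,1])$ and deduced that the invariant density is smooth. We give a short proof of the same bound by factorising the operator and exchanging the two factors. A separate elementary argument continues the density to the slit plane and shows that it is not analytic at the origin.
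\end{abstract}

\maketitle

\section{Introduction}

Many expansions of real numbers are read off from the orbits of an interval map, and the statistics of the digits are then governed by an invariant density. When a number has many expansions of a given type, one can produce them by choosing among several maps at random, as Dajani and Kraaikamp \cite{DK} did for $\beta$-expansions. Kalle, Kempton and Verbitskiy \cite{KKV} treated continued fractions with signs in this way. They used the Gauss map and the R\'enyi map,
\[
T_0(x)=\frac1x \bmod 1,\qquad T_1(x)=T_0(1-x),\qquad x\in[0,1],
\]
where $T_0(0)=0$. The first preserves the Gauss measure $dx/((1+x)\log 2)$. The second has an indifferent fixed point at $0$, and its invariant density $1/x$ is not integrable.

Fix $p\in(0,1)$ and put $q=1-p$. At each step, independently, apply $T_0$ with probability $p$ and $T_1$ with probability $q$. A probability measure $\mu$ on $[0,1]$ is \emph{invariant} for this random system if
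\[
\mu=p\,\mu\circ T_0^{-1}+q\,\mu\circ T_1^{-1}.
\]
Equivalently, the product of the $(p,q)$-Bernoulli measure with $\mu$ is preserved by the associated skew product on $\{0,1\}^{\N}\times[0,1]$. If $\mu$ has density $h$, invariance means that $\LL_ph=h$, where
\begin{equation}\label{eq:L}
\LL_pf(x)=\sum_{n=1}^\infty\frac1{(n+x)^2}
\left[p\,f\Bigl(\frac1{n+x}\Bigr)+q\,f\Bigl(1-\frac1{n+x}\Bigr)\right].
\end{equation}

An invariant density of bounded variation was found in \cite{KKV} by means of a theorem of Inoue \cite{Ino}, and it was conjectured there to be smooth. For $p$ near $1$, Lasota--Yorke inequalities in $C^k$ were obtained by Bahsoun, Ruziboev and Saussol \cite{BRS} for $k=1,2$, and by Taylor-Crush \cite{TC} for higher $k$. Kalle, Matache, Tsujii and Verbitskiy settled the conjecture with the following theorem and its corollary.

\begin{theorem}[Theorem 1.2 of \cite{KMTV}]\label{thm:main}
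Let $p\in(0,1)$ and $k\ge1$. Then $\LL_p$ acts boundedly on $C^k([0,1])$, and
\[
\ress\bigl(\LL_p|_{C^k}\bigr)\le\zeta(2k+2)-\min(p,1-p),
\]
where $\zeta(s)=\sum_{n\ge1}n^{-s}$.
\end{theorem}

\begin{cor}\label{cor:smooth}
For each $p\in(0,1)$ the random system has exactly one absolutely continuous invariant probability measure. Its density $h_p$ belongs to $C^\infty([0,1])$.
\end{cor}

Our aim is a short proof of these two statements. The proof in \cite{KMTV} has two stages. The first is a bound for general sums of weighted composition operators, obtained from the Fa\`a di Bruno formula by the method of Collet and Isola \cite{CI,Bal}. The second evaluates that bound. There $\LL_p^m$ is expanded over all words of length $m$, the derivative of each composite branch is written as a product of finite continued fractions, and the sum is estimated by successive conditional expectations.

We use instead the factorisation
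\[
\LL_p=\LL_GS,\qquad Sf(x)=p\,f(x)+q\,f(1-x),
\]
where $\LL_G$ is the transfer operator of $T_0$, that is, \eqref{eq:L} with $p=1$. Up to compact terms, the action of $\LL_p$ on $k$-th derivatives factorises in the same way. \emph{When the two factors are multiplied in the opposite order, the norm of the product is already at most $\zeta(2k+2)-\min(p,q)$.} No composition of branches has to be computed. Two ingredients are shared with \cite{KMTV}: the standard observation that lower derivatives contribute compact terms, and a maximisation at the end points of $[0,1]$, which is applied there to one digit at a time. The only results we import, beyond basic analysis, are Nussbaum's formula and, for the corollary, the ergodicity of the Gauss map.

It is also deduced in \cite{KMTV}, from two modifications of $\LL_p$, that $h_p$ lies in $H^\infty(\D)$ and in the Hardy space $H^2(\C_+)$. Here $\D=\{|z-\frac12|<\frac12\}$ and $\C_+=\{\re z>0\}$. Both conclusions follow from a single formula.

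\begin{theorem}\label{thm:mix}
For each $p\in(0,1)$ there is a probability measure $\nu$ on $[0,\infty)$ such that
\begin{equation}\label{eq:mix}
h_p(x)=\int\frac{1+y}{(1+xy)^2}\,\nu(dy),\qquad x\in[0,1],
\end{equation}
and
\begin{equation}\label{eq:tails}
\nu\bigl((j,\infty)\bigr)\le q^j,\qquad \nu\bigl([j,\infty)\bigr)\ge(q/2)^j,\qquad j=0,1,2,\dots
\end{equation}
In particular, $h_p$ is strictly positive, and the following hold.
\begin{itemize}
\item[(i)] $h_p$ extends holomorphically to $\C\setminus(-\infty,0]$.
\item[(ii)] The extension is bounded on $\C_+\supset\D$ and belongs to $H^2(\C_+)$.
\item[(iii)] The Taylor series of $h_p$ at $0$ has radius of convergence zero.
\end{itemize}
\end{theorem}

The failure of analyticity was predicted in \cite{KKV} and is discussed in \cite{KMTV}. A representation of $h_p$ of a different kind, through periodic points, is due to Suzuki and Takahasi \cite{ST}.

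Section~\ref{s:prelim} contains the background. Theorem~\ref{thm:main} and Corollary~\ref{cor:smooth} are proved in Section~\ref{s:ck}. Section~\ref{s:chain}, which is independent of Section~\ref{s:ck}, proves Theorem~\ref{thm:mix}. It ends with two remarks on the modified operators of \cite{KMTV}, one of which corrects a compactness statement.

\section{Essential spectrum and fixed points of transfer operators}\label{s:prelim}

Let $\LL$ be a bounded operator on a complex Banach space. Its \emph{essential spectral radius} $\ress(\LL)$ is the infimum of those $r>0$ for which the spectrum in $\{|z|>r\}$ consists of finitely many eigenvalues of finite algebraic multiplicity. Nussbaum's formula \cite{Nus} states that
\begin{equation}\label{eq:nus}
\ress(\LL)=\lim_{m\to\infty}\Bigl(\inf_{K\text{ compact}}\|\LL^m-K\|\Bigr)^{1/m}.
\end{equation}
We write $C^k$ for the space of complex $C^k$ functions on $[0,1]$, with the norm $\max_{j\le k}\|f^{(j)}\|_\infty$.

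As an average of two transfer operators, $\LL_p$ is a positive operator on $L^1([0,1])$ and preserves the Lebesgue integral. The Gauss measure is $T_0$-invariant, ergodic and equivalent to Lebesgue measure \cite[Chapter 3]{EW}. Uniqueness of the invariant density follows from these facts by a standard argument.

\begin{lemma}\label{lem:unique}
If $\LL_p$ has a non-zero fixed point in $L^1([0,1])$, then its fixed points are the scalar multiples of a single probability density.
\end{lemma}

\begin{proof}
Let $f$ be a real fixed point and put $E=\{f>0\}$. Positivity gives $\LL_pf^+\ge f^+$. The two sides have the same integral, so $f^+=\LL_pf^+\ge p\LL_Gf^+$. Hence
\[
\int_{T_0^{-1}(E^c)}f^+\,dx=\int_{E^c}\LL_Gf^+\,dx=0,
\]
which says that $E\subset T_0^{-1}E$ up to a null set. By ergodicity, $E$ has measure $0$ or $1$. The same applies to $-f$, so $f$ does not change sign.

Taking real and imaginary parts, we see that a complex fixed point with integral zero vanishes. The fixed space therefore has dimension at most one. If it is non-zero, it contains a non-zero real function, and hence a probability density.
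\end{proof}

\section{Quasi-compactness on $C^k([0,1])$}\label{s:ck}

For $s\ge2$ and integers $j\ge0$, define operators on $C^0$ by
\[
G_sg(x)=\sum_{n=1}^\infty\frac1{(n+x)^s}\,g\Bigl(\frac1{n+x}\Bigr),
\qquad
S_jg(x)=(-1)^jp\,g(x)+q\,g(1-x).
\]
Then $\|G_s\|\le\zeta(s)$, $\|S_j\|\le1$ and $\LL_p=G_2S_0$. Let $D$ denote differentiation.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $G=G_{2k+2}$ and $\theta=\zeta(2k+2)-\min(p,q)$.

\smallskip
\emph{Step 1: passing to the $k$-th derivative.}
On $C^1$ we have
\[
DG_s=-G_{s+2}D-sG_{s+1},\qquad DS_j=-S_{j+1}D.
\]
Termwise differentiation is allowed here because the series converge uniformly. By induction on $k$, the operator $\LL_p$ maps $C^k$ into itself and
\begin{equation}\label{eq:der}
D^k\LL_p=G_{2k+2}S_kD^k+\sum_{j=0}^{k-1}c_{k,j}\,G_{k+j+2}S_jD^j
\end{equation}
for some constants $c_{k,j}$. This identity, for all orders up to $k$, shows that $\LL_p$ is bounded on $C^k$.

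Write $\equiv$ for equality modulo compact operators. For $j<k$ the map $D^j\colon C^k\to C^0$ is compact by the Arzel\`a--Ascoli theorem. Thus \eqref{eq:der} gives $D^k\LL_p\equiv GS_kD^k$, and so $D^k\LL_p^m\equiv(GS_k)^mD^k$ for every $m\ge1$. Let $V\colon C^0\to C^k$ be $k$-fold integration from $0$. Since $f-VD^kf$ is a polynomial of degree less than $k$, we have $VD^k\equiv I$. Therefore
\begin{equation}\label{eq:swap}
\LL_p^m\equiv V(GS_k)^mD^k=VG\,(S_kG)^{m-1}\,S_kD^k .
\end{equation}

\smallskip
\emph{Step 2: the norm of the reversed product.}
Let $Z(x)=\sum_{n\ge1}(n+x)^{-2k-2}$. For $\|g\|_\infty\le1$,
\[
|S_kGg(x)|\le p\,Z(x)+q\,Z(1-x).
\]
The right-hand side is convex in $x$, so it is largest at $x=0$ or $x=1$. As $Z(0)=\zeta(2k+2)$ and $Z(1)=\zeta(2k+2)-1$, its values there are $\zeta(2k+2)-q$ and $\zeta(2k+2)-p$. Hence $\|S_kG\|\le\theta$.

The right-hand side of \eqref{eq:swap} thus has norm at most $C\theta^{m-1}$, with $C$ independent of $m$. By \eqref{eq:nus}, $\ress(\LL_p|_{C^k})\le\theta$.
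\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:smooth}]
Every function in the range of $I-\LL_p$ has integral zero. So $I-\LL_p$ is not surjective on $C^k$, and $1$ lies in the spectrum of $\LL_p|_{C^k}$. Since $\zeta(2k+2)\to1$, Theorem~\ref{thm:main} gives $\ress(\LL_p|_{C^k})<1$ for all large $k$, and then $1$ is an eigenvalue. By Lemma~\ref{lem:unique} there is exactly one invariant probability density $h_p$, and the eigenfunction is a multiple of it. Hence $h_p\in C^k$ for all large $k$.
\end{proof}

\section{The Markov chain approach}\label{s:chain}

For $y>-1$ the function
\[
\kappa_y(x)=\frac{1+y}{(1+xy)^2}
\]
is a probability density on $[0,1]$. It is classical that $\LL_G$ acts on these densities as a Markov chain acts on the parameter $y$. This is a form of the Brod\'en--Borel--L\'evy formula; see \cite[Chapter 1]{IK}. The same kernel underlies the method of dual maps and natural extensions \cite{Sch}, which was proposed for the present system in \cite[Section 5]{KKV}. We show that the R\'enyi map adds just one transition that can leave $[0,1]$, and that this transition is easy to control.

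\subsection{The density as a mixture}

Put
\[
y^*=-\frac y{1+y},\qquad w_n(y)=\frac{1+y}{(n+y)(n+1+y)}.
\]
The sum $\sum_{n\ge1}w_n(y)$ telescopes to $1$, and substitution gives
\begin{equation}\label{eq:kappa}
\kappa_y(1-x)=\kappa_{y^*}(x),\qquad
\frac1{(n+x)^2}\,\kappa_y\Bigl(\frac1{n+x}\Bigr)=w_n(y)\,\kappa_{1/(n+y)}(x).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
Let $(Y_m)$ be the Markov chain on $[0,\infty)$ with $Y_0=0$ and, for $n\ge1$, the transitions
\[
y\mapsto\frac1{n+y}\ \text{ with probability }p\,w_n(y),\qquad
y\mapsto\frac1{n+y^*}\ \text{ with probability }q\,w_n(y^*).
\]
Since $\kappa_0=1$, \eqref{eq:kappa} gives $\LL_p^m1=\E\,\kappa_{Y_m}$. For $y\ge0$ we have $-1<y^*\le0$. So every transition lands in $(0,1]$, except possibly
\[
y\mapsto\frac1{1+y^*}=y+1,
\]
whose probability $q/(2+y^*)$ lies between $q/2$ and $q$. If $Y_m>j$, then $m\ge j$ and the last $j$ transitions were of this kind. Conversely, if they were, then $Y_m\ge j$. Thus
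\begin{equation}\label{eq:Ytails}
\PP(Y_m>j)\le q^j\quad(m\ge0),\qquad \PP(Y_m\ge j)\ge(q/2)^j\quad(m\ge j).
\end{equation}

We now use Krylov--Bogolyubov averaging. Let $\nu_N$ be the average of the laws of $Y_0,\dots,Y_{N-1}$. These measures are tight by \eqref{eq:Ytails}, so a subsequence converges weakly to a probability measure $\nu$. The portmanteau theorem gives \eqref{eq:tails}.

Since $0<\kappa_y\le1+y$ on $[0,1]$, the first bound in \eqref{eq:Ytails} shows that the functions $\LL_p^m1$ are uniformly bounded. It also gives uniform integrability, so that along the subsequence
\[
f_N(x):=\frac1N\sum_{m=0}^{N-1}\LL_p^m1(x)=\int\kappa_y(x)\,\nu_N(dy)
\longrightarrow h(x):=\int\kappa_y(x)\,\nu(dy)
\]
for every $x\in[0,1]$. As $\LL_pf_N-f_N=(\LL_p^N1-1)/N\to0$, dominated convergence yields $\LL_ph=h$. The function $h$ is a probability density, so $h=h_p$ by Lemma~\ref{lem:unique}. This proves \eqref{eq:mix}.

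\smallskip
(i) If $z\notin(-\infty,0]$, the segment from $1$ to $z$ avoids $0$, and it contains $(1+yz)/(1+y)$. On each compact subset of the slit plane we therefore have $|1+yz|\ge c(1+y)$ for some $c>0$ and all $y\ge0$. So $\kappa_y(z)$ is locally bounded uniformly in $y$, and the integral \eqref{eq:mix} is holomorphic.

\smallskip
(ii) For $\re z\ge0$ we have $|1+yz|\ge1$, and so
\begin{equation}\label{eq:kder}
|\kappa_y^{(k)}(z)|\le(k+1)!\,(1+y)\,y^k,\qquad k\ge0.
\end{equation}
All moments of $\nu$ are finite by \eqref{eq:tails}. The case $k=0$ shows that $h_p$ is bounded on $\C_+$. Every branch in \eqref{eq:L} maps $\C_+$ into itself, so the equation $h_p=\LL_ph_p$ holds on $\C_+$ by the identity theorem. Consequently, for $x>0$ and real $t$,
\[
|h_p(x+it)|\le\sum_{n=1}^\infty\frac{C}{n^2+t^2}\le\frac{C'}{1+|t|}.
\]
Hence $\|h_p\|_{H^2}^2=\sup_{x>0}\frac1\pi\int|h_p(x+it)|^2\,dt$ is finite.

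\smallskip
(iii) By \eqref{eq:kder} we may differentiate \eqref{eq:mix} under the integral sign on $[0,1]$ any number of times. This proves Corollary~\ref{cor:smooth} a second time, without spectral theory. At the origin, \eqref{eq:tails} with $j=k\ge1$ gives
\[
\frac{|h_p^{(k)}(0)|}{k!}=(k+1)\int(1+y)\,y^k\,\nu(dy)\ge\Bigl(\frac{kq}2\Bigr)^k,
\]
so the radius of convergence is zero.
\end{proof}

\subsection{The modified operators}

In \cite{KMTV} the analytic continuation is approached by splitting $\LL_p=\A_p+\B_p$ and studying $\A_p(I-\B_p)^{-1}$. We have not needed these operators, but we record what holds for them.

\begin{remark}
Let $\B_p$ be the term $n=1$ of \eqref{eq:L}. Theorem 1.3 of \cite{KMTV} says that, on $H^\infty(\D)$, the operator $I-\B_p$ is invertible and $\A_p$ is nuclear.

The first statement follows from the same exchange of factors. Note that $1/w\in\D$ exactly when $\re w>1$, and that $z\mapsto1-z$ preserves $\D$. We have $\B_p=BS_0$, where $Bf(z)=(1+z)^{-2}f(1/(1+z))$, and convexity gives
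\[
\|S_0B\|\le\max_{0\le x\le1}\Bigl(\frac p{(1+x)^2}+\frac q{(2-x)^2}\Bigr)=1-\tfrac34\min(p,q)<1 .
\]
So $\sum_m\B_p^m$ converges in norm.

The second follows from Ruelle's argument \cite{Rue}, as in \cite{KMTV}. On the larger disc $|z-\frac12|<1$, the function $\A_pf$ is holomorphic and bounded by $\sum_{n\ge2}(n-\frac12)^{-2}\|f\|\le\|f\|$. Its Taylor coefficients $\ell_j(f)$ at $\frac12$ are therefore functionals of norm at most $1$. Since $(z-\frac12)^j$ has norm $2^{-j}$ in $H^\infty(\D)$, the expansion $\A_pf=\sum_j\ell_j(f)(z-\frac12)^j$ is a nuclear representation.
\end{remark}

\begin{remark}
Now let $\B_p$ consist of the first R\'enyi branch only. Theorem 1.4 of \cite{KMTV} asserts that $\A_p$ and $\A_p(I-\B_p)^{-1}$ are compact on $H^2(\C_+)$. This does not hold as stated.

Indeed, the functions $e_N(z)=\sqrt N/(1+Nz)$ have norm $1$ and tend to $0$ pointwise on $\C_+$, hence weakly. Cauchy's formula gives $\|f\|_{H^2}\ge2\sqrt N\,|f(N)|$ for every $f\in H^2(\C_+)$. All terms of $\A_pe_N(N)$ are positive. Keeping only the first $N$ Gauss branches, we get
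\[
\|\A_pe_N\|_{H^2}\ge2\sqrt N\sum_{n=1}^N\frac{p\sqrt N}{(N+n)(2N+n)}\ge\frac p3 .
\]
By positivity the same bound holds for $\sum_{m\ge0}\A_p\B_p^me_N$, so neither operator is compact.

The discrepancy arises in the proof of \cite[Theorem 5.2]{KMTV}. The supremum of $|w+1|/|(w+n)(w+n+1)|$ on the imaginary axis is taken there to be $1/(n(n+1))$, whereas the value at $w=in$ is of order $1/n$. The intended consequence, $h_p\in H^2(\C_+)$, is nevertheless true by Theorem~\ref{thm:mix}(ii).
\end{remark}

\section{Conclusions}

The random Gauss--R\'enyi system is a random reflection followed by the Gauss map. If these two steps are taken in the opposite order, the bound of \cite{KMTV} on the essential spectral radius becomes a one-step estimate, valid for all $p\in(0,1)$ and $k\ge1$. In the parameter of the densities $\kappa_y$, the indifferent fixed point appears as the translation $y\mapsto y+1$. Long runs of this translation are exponentially unlikely, which makes $h_p$ smooth. Runs of every length do occur, which prevents $h_p$ from being analytic at $0$.

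\end{document}
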